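\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\rsep}{\rho_{\mathrm{sep}}}

\begin{document}

\title{The Path-Loss Threshold for Caching in Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the delivery of cached content in a wireless network of $n$ nodes placed at random in a square of area $n$. Niesen, Shah, and Wornell showed that, for path-loss exponent $\alpha>6$, routing over a tree approximates the caching capacity region within a factor $n^{o(1)}$. We determine the accuracy of this approximation for every $\alpha>2$. The worst-case ratio between capacity and tree routing is $n^{g(\alpha)\pm o(1)}$, where $g(\alpha)=(4-\alpha)^+(\min\{3,\alpha\}-2)/4$. The tree thus describes the entire region if and only if $\alpha\geq4$. The same threshold governs source-channel separation: for $\alpha<4$ there is traffic on which every separation-based scheme loses a factor $n^{g(\alpha)/2-o(1)}$. Finally, for $\alpha<4$ the region contains every index coding problem of a suitable polynomial size, up to polylogarithmic factors.
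\end{abstract}

\section{Introduction}

When a message is stored at several nodes of a wireless network, its destination can fetch it from whichever copies are convenient. The nodes holding the copies can also transmit it coherently, which has no counterpart in a wired network. This paper determines when the second possibility changes the scaling of achievable rates.

We use the formulation of \cite{nsw}. For each set of caches $U$ and each node $w$, an independent message stored at all nodes of $U$ is requested by $w$ at rate $\lambda_{U,w}$. The achievable matrices $\lambda$ form the caching capacity region $\Lambda(n)\subset\mathbb{R}_+^{2^n\times n}$. The question is for which path-loss exponents this region reduces to a routing problem.

\subsection{Related Work}

The study of scaling laws began with Gupta and Kumar \cite{gk}. \"Ozg\"ur, L\'ev\^eque, and Tse \cite{olt} found the scaling of uniform unicast traffic for all path-loss exponents. Niesen, Gupta, and Shah \cite{ngs} introduced a capacitated tree that approximates the unicast and multicast capacity regions. Their result covers balanced traffic for $\alpha>2$ and all traffic for $\alpha>5$.

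The closest work is that of Niesen, Shah, and Wornell \cite{nsw}. They showed that the same tree gives an inner bound on $\Lambda(n)$ for $\alpha>2$ and a matching outer bound for $\alpha>6$. They left the smaller exponents open, and asked how much source-channel separation loses there. We are not aware of a later improvement of this range. Cooperative transmission from caches was studied by Liu and Lau \cite{ll}. Liu, Lau, and Caire \cite{llc} obtained scaling laws for symmetric demands with Zipf popularity, which is a restricted class of traffic.

Separation is known to be suboptimal for correlated sources on a multiple access channel \cite{ces}. Two other lines of work are related to our converse for separation. Kang and Liu \cite{kl} bounded the correlation that rate-limited relays can create, and Wu and \"Ozg\"ur \cite{wo} improved on the cut-set bound using Gaussian concentration. The use of cached data as side information for coded broadcasts is the subject of index coding \cite{bk} and coded caching \cite{mn}.

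\subsection{Summary of Results}

We find the exact exponent of the worst-case gap between $\Lambda(n)$ and the tree for every $\alpha>2$. It is
\begin{equation}\label{eq:g}
g(\alpha)\triangleq\begin{cases}
(4-\alpha)(\alpha-2)/4 & \text{if } 2<\alpha\leq3,\\
(4-\alpha)/4 & \text{if } 3\leq\alpha\leq4,\\
0 & \text{if } \alpha\geq4.
\end{cases}
\end{equation}
Hence the characterization in \cite{nsw} extends from $\alpha>6$ to $\alpha\geq4$, and it is false for every $\alpha\in(2,4)$. The threshold for the entire unicast region is also $4$.

For $\alpha<4$ we show that the failure is not particular to this tree or to the scheme of \cite{nsw}. Every separation-based scheme can lose a polynomial factor, even if it uses network coding and an arbitrary channel code. Moreover, any efficiently computable scaling description of $\Lambda(n)$ would approximate the index coding rate far better than is currently known to be possible.

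\subsection{Organization}

Section~\ref{sec:model} gives the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:conc} lists what remains open.

\section{Network Model and Notation}
\label{sec:model}

The model is that of \cite{nsw}. The set $V$ consists of $n$ independent uniform points of $[0,\sqrt n]^2$. At time $t$, node $v$ receives
\[
y_v[t]=\sum_{u\neq v}h_{u,v}[t]x_u[t]+z_v[t],\qquad
h_{u,v}[t]=r_{u,v}^{-\alpha/2}e^{\sqrt{-1}\,\theta_{u,v}[t]}.
\]
Here $r_{u,v}$ is the distance between $u$ and $v$, $\alpha>2$, and the noises are i.i.d.\ $\mc{CN}(0,1)$. At each time the phases are i.i.d.\ uniform over the pairs $(u,v)$. Over time they are either stationary and ergodic (\emph{fast fading}) or constant (\emph{slow fading}). All nodes know the phases. A code of block length $T$ must satisfy $\frac1T\sum_t\E|x_u[t]|^2\leq1$ for every $u$.

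All results hold under either kind of fading. ``With high probability'' means with probability $1-o(1)$ over the placement and, under slow fading, over the phases.

The region $\Lambda(n)$ is the closure of the set of traffic matrices that can be delivered with vanishing error probability. We discard the trivial pairs $(U,w)$ with $U=\emptyset$ or $w\in U$, and for $\lambda\neq0$ we put
\[
\rho(\lambda)\triangleq\max\{\rho:\rho\lambda\in\Lambda(n)\}.
\]

A \emph{subsquare at level $\ell$} is one of the $4^\ell$ dyadic squares of side $2^{-\ell}\sqrt n$. The set of nodes in a region $Q$ is $V[Q]$. We write $a\lesssim b$ if $a\leq C\log^C(n)\,b$ for all large $n$, with $C$ depending only on $\alpha$. The base of $\log$ is $2$, and information is measured in nats unless stated otherwise. Throughout,
\[
\gamma\triangleq4-\min\{3,\alpha\}\in[1,2),\qquad
\sigma\triangleq n^{(4-\alpha)^+/4},
\]
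so that $n^{g(\alpha)}=\sigma^{2-\gamma}$.

\section{Main Results}
\label{sec:main}

Section~\ref{sec:tree} recalls the tree and the two results about it that we use. Sections~\ref{sec:outer} and~\ref{sec:tight} give matching bounds on its gap to capacity. Sections~\ref{sec:sep} and~\ref{sec:comp} treat separation and computation.

\subsection{Tree Graph and Linear Program}
\label{sec:tree}

Let $L(n)\triangleq\lfloor\frac12\log(n)(1-\log^{-1/2}(n))\rfloor$. The internal vertices of the tree $G=(V_G,E_G)$ are the subsquares at levels $0,\dots,L(n)$, each joined to its parent. The leaves are the nodes of $V$, each joined to the subsquare at level $L(n)$ that contains it.

For an edge $e$, let $V[e]$ be the set of leaves below it. If the lower endpoint of $e$ is a subsquare, denote it by $Q_e$ and its side by $d_e$. If the lower endpoint is a leaf, put $d_e\triangleq1$. The capacity of $e$ is $c_e\triangleq d_e^\gamma$.

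Let $\phi(\lambda)$ be the largest $\phi$ such that each demand $\phi\lambda_{U,w}$ can be split among the paths from the nodes of $U$ to $w$ without exceeding any edge capacity. This is the value of a linear program. For $\tilde S\subset V_G$, let $E(\tilde S)$ be the set of edges with exactly one endpoint in $\tilde S$, and define
\[
\hat\rho(\lambda)\triangleq\min_{\tilde S\subset V_G}
\frac{\sum_{e\in E(\tilde S)}c_e}
{\sum_{U\subset\tilde S\cap V}\sum_{w\in V\setminus\tilde S}\lambda_{U,w}},
\]
where cuts with zero denominator are omitted.

\begin{proposition}[{\cite[Theorem 1 and Section IV-D]{nsw}}]\label{prop:nsw}
Let $\alpha>2$.
\begin{enumerate}
\item[(a)] With high probability, $\rho(\lambda)\geq n^{-o(1)}\phi(\lambda)$ uniformly in $\lambda$. This is achieved by selecting caches and then sending unicast traffic.
\item[(b)] For all $\lambda$, $\hat\rho(\lambda)\leq16(1+\ln(2n^4))\,\phi(\lambda)$.
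\end{enumerate}
\end{proposition}

\subsection{Outer Bound}
\label{sec:outer}

\begin{theorem}\label{thm:outer}
For any $\alpha>2$, with high probability,
\[
\rho(\lambda)\lesssim n^{g(\alpha)}\phi(\lambda)\qquad\text{for all }\lambda.
\]
\end{theorem}

The proof is in Section~\ref{sec:pouter}. For $\alpha\geq4$, Theorem~\ref{thm:outer} and Proposition~\ref{prop:nsw}(a) give
\[
n^{-o(1)}\phi(\lambda)\leq\rho(\lambda)\leq\log^{O(1)}(n)\,\phi(\lambda),
\]
which characterizes the scaling of the entire caching capacity region.

\subsection{Tightness of the Outer Bound}
\label{sec:tight}

If the $r^2$ nodes of a square transmit coherently over distance $r$, they deliver total power of order $r^{4-\alpha}$. For $\alpha<4$ this grows with $r$, so the most distant caches are the most useful ones. The tree does not model this effect.

Let $A^-$ and $A^+$ be the subsquares at level $2$ in the lower left and upper right corners of the network.

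\begin{example}[Remote caches]\label{ex:star}
Let $2<\alpha<4$. Let $W^\star$ be the set of nodes of a subsquare of $A^-$ with side in $[\sigma,2\sigma)$, and let $U^\star\triangleq V[A^+]$. Define $\lambda^\star_{U^\star,w}\triangleq1$ for $w\in W^\star$, and let all other entries of $\lambda^\star$ be zero.
\end{example}

\begin{theorem}\label{thm:tight}
For any $\alpha\in(2,4)$ there is a constant $\kappa>0$ such that, with high probability,
\[
\rho(\lambda^\star)\geq\kappa\qquad\text{and}\qquad\phi(\lambda^\star)\leq2n^{-g(\alpha)}.
\]
\end{theorem}

The proof is in Section~\ref{sec:ptight}. Combining the results so far, for every $\alpha>2$ and with high probability,
\[
\sup_\lambda\frac{\rho(\lambda)}{\phi(\lambda)}=n^{g(\alpha)\pm o(1)}.
\]
The gap is largest at $\alpha=3$, where it is $n^{1/4\pm o(1)}$.

\subsection{Source-Channel Separation}
\label{sec:sep}

A \emph{separation-based scheme} has two layers. The lower layer is any channel code for independent messages, each known at one node and wanted by a set of nodes. It turns the network into a collection of noiseless unicast and multicast links. The upper layer is any code over these links, and may use cache selection, relaying, and network coding. Let $\rsep(\lambda)$ be the supremum of the multiples of $\lambda$ achieved by such schemes. The scheme in Proposition~\ref{prop:nsw}(a) is of this form.

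\begin{theorem}\label{thm:sep}
For any $\alpha\in(2,4)$, with high probability,
\[
\rsep(\lambda^\star)\lesssim n^{-g(\alpha)/2}.
\]
\end{theorem}

The proof is in Section~\ref{sec:psep}. It follows that, for every $\alpha>2$ and with high probability,
\begin{equation}\label{eq:seploss}
n^{g(\alpha)/2-o(1)}\leq\sup_\lambda\frac{\rho(\lambda)}{\rsep(\lambda)}\leq n^{g(\alpha)+o(1)}.
\end{equation}
Separation is therefore order-optimal for caching traffic if and only if $\alpha\geq4$.

The capacity of the cut around $W^\star$ cannot yield Theorem~\ref{thm:sep}, since Theorem~\ref{thm:tight} shows that this cut carries a constant rate per node. The proof instead bounds the cost of making distant transmitters coherent when they start with independent messages.

\subsection{Computational Aspects}
\label{sec:comp}

For $\alpha\geq4$, the value $\rho(\lambda)$ is approximated by a linear program of size polynomial in $n$ and the number of nonzero demands. One may ask whether some other tractable program does the same for $\alpha<4$.

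An \emph{index coding problem} $D$ has $K$ messages and $K$ receivers. Receiver $i$ wants message $i$ and knows the messages in a set $N(i)\not\ni i$. A server that knows all messages broadcasts to the receivers. The \emph{broadcast rate} $\beta(D)$ is the infimum, over message lengths and zero-error codes, of the ratio of broadcast length to message length.

\begin{theorem}\label{thm:index}
For any $\alpha\in(2,4)$, the following holds with high probability. For every index coding problem $D$ with $K\leq n^{g(\alpha)/3}$ messages there is a traffic matrix $\lambda^D$ such that
\[
1/\beta(D)\lesssim\rho(\lambda^D)\lesssim1/\beta(D).
\]
The matrix $\lambda^D$ has at most $n$ nonzero entries, and it is computable in polynomial time from $D$ and the node placement.
\end{theorem}

The proof is in Section~\ref{sec:pindex}. Suppose that, for some $\alpha<4$, a polynomial-time algorithm approximated $\rho(\lambda)$ within $n^{o(1)}$ for all $\lambda$ on most networks. Sampling a network with $n=\lceil K^{3/g(\alpha)}\rceil$ nodes would then give a randomized polynomial-time $K^{o(1)}$-approximation of $\beta(D)$. To our knowledge, the best available ratio is $O(K/\log K)$ \cite{bkl,ch}. This is a reduction to an open problem, not a proof of computational hardness.

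\begin{example}[Unicast traffic]\label{ex:uni}
Unicast traffic is the case $|U|=1$. By Theorem~\ref{thm:outer}, the tree approximates the entire unicast region for $\alpha\geq4$, improving the condition $\alpha>5$ of \cite{ngs}. For $\alpha<4$ and $K=1$, the matrix $\lambda^D$ is unicast, and we show in Section~\ref{sec:pindex} that $\rho(\lambda^D)\gtrsim n^{g(\alpha)/3}\phi(\lambda^D)$. The threshold is thus sharp for unicast traffic as well.
\end{example}

\section{Proofs}
\label{sec:proofs}

Theorem~\ref{thm:outer} rests on a bound for arbitrary cuts, proved in Section~\ref{sec:pcut}. The auxiliary results of that section are reused in the proofs of the other three theorems.

In all converses, $\Omega$ denotes the phases at all times together with all randomness used by the code, and we reveal $\Omega$ to every node. Then $x_u[t]$ is a function of $\Omega$, the messages stored at $u$, and the outputs of $u$ before time $t$. Terms $o(T)$ refer to $T\to\infty$ with $n$ fixed.

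\subsection{Proof of Theorem \ref{thm:outer} (Outer Bound)}
\label{sec:pouter}

\begin{lemma}\label{lem:cut}
For any $\alpha>2$, with high probability, $\rho(\lambda)\lesssim\sigma^{2-\gamma}\hat\rho(\lambda)$ for all $\lambda$.
\end{lemma}

Since $\sigma^{2-\gamma}=n^{g(\alpha)}$, the theorem follows from Lemma~\ref{lem:cut} and Proposition~\ref{prop:nsw}(b). \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:cut}}
\label{sec:pcut}

By Chernoff and union bounds, the placement has the following properties with probability $1-o(1)$. We assume them from now on.
\begin{enumerate}
\item[(P1)] Distinct nodes are at distance at least $1/n$.
\item[(P2)] Every square of side one contains $O(\log n)$ nodes.
\item[(P3)] Every subsquare of area $a\geq100\ln n$ contains between $a/2$ and $2a$ nodes.
\end{enumerate}

For a square $Q$, put $\partial_Q(u)\triangleq\max\{1,\operatorname{dist}(u,\partial Q)\}$.

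\begin{lemma}\label{lem:geo}
For every square $Q$ of side $d$ with $1\leq d\leq O(\sqrt n)$,
\[
\sum_{u\in V[Q]}\partial_Q(u)^{2-\alpha}\lesssim d^\gamma,\qquad
\sum_{u\in V}\partial_Q(u)^{2-\alpha}\lesssim d^\gamma+\sigma^2.
\]
\end{lemma}
\begin{IEEEproof}
By (P2), the number of nodes with $\partial_Q(u)\in[j,j+1)$ is $\lesssim d+j$. The terms with $j\leq d$, which include all nodes in $Q$, contribute $\lesssim d\sum_{j\leq d}j^{2-\alpha}\lesssim d^{1+(3-\alpha)^+}=d^\gamma$. The others contribute $\lesssim\sum_{j\leq O(\sqrt n)}j^{3-\alpha}\lesssim\sigma^2$.
\end{IEEEproof}

For an integer $0\leq k\leq\log\sqrt{2n}$, let $H_k$ be the matrix whose $(v,u)$ entry is $h_{u,v}$ if $2^k\leq r_{u,v}<2^{k+1}$, and zero otherwise. Let $H_{Q,Q'}$ be the channel matrix from $V[Q]$ to $V[Q']$.

\begin{lemma}\label{lem:norm}
With probability at least $1-n^{-3}$ over the phases at a given time, the following bounds on spectral norms hold.
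\begin{enumerate}
\item[(a)] $\|H_k\|^2\lesssim2^{k(2-\alpha)}$ for all $k$.
\item[(b)] $\|H_{Q,Q'}\|^2\lesssim d^2r^{-\alpha}$ for all subsquares $Q,Q'$ at a common level at most $L(n)$, with side $d$ and at distance $r\geq d$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For fixed $m_1\times m_2$ matrices $B_i$ and independent uniform signs $\varepsilon_i$, \cite[Theorem 1.5]{tropp} states that
\[
\mathbb P\Big(\Big\|\sum_i\varepsilon_iB_i\Big\|\geq a\Big)\leq(m_1+m_2)e^{-a^2/(2\nu)},
\]
where $\nu=\max\{\|\sum_iB_iB_i^\dagger\|,\|\sum_iB_i^\dagger B_i\|\}$. Multiplying the channel gains by independent signs does not change their joint law, so we may take each $B_i$ to be a single entry. Then $\nu$ is the largest row or column sum of the squared moduli. By (P2), $\nu\lesssim4^k2^{-k\alpha}$ in (a) and $\nu\lesssim d^2r^{-\alpha}$ in (b). Take $a^2=16\nu\ln n$ and use a union bound over the $O(n^2)$ matrices.
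\end{IEEEproof}

A time slot is \emph{typical} if its phases satisfy these bounds. Under slow fading we assume that all slots are typical.

The next lemma weights each transmitter by its distance to the receivers. The weights are those used for a straight cut in \cite{olt}. Because Lemma~\ref{lem:norm}(a) concerns the whole network, we obtain the bound for all cuts at once.

Fix a partition $\mc P$ of $V$, and write $u\nsim v$ if $u$ and $v$ lie in different parts. Fix also transmitters $S\subset V$ and receivers $R\subset V$. For $v\in R$ and $u\in S$, define
\[
s_v[t]\triangleq\sum_{u'\in S:\,u'\nsim v}h_{u',v}[t]x_{u'}[t],\qquad
\delta_u\triangleq\max\Big\{1,\min_{v'\in R:\,v'\nsim u}r_{u,v'}\Big\},
\]
with $\min\emptyset=\infty$. Let $R_0$ be the set of $v\in R$ with $r_{u,v}<1$ for some $u\in S$, $u\nsim v$. For a given code, put
\[
\Gamma(\mc P,S,R)\triangleq\frac1T\sum_{t=1}^T\sum_{v\in R}
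\E\ln\big(1+\E[\,|s_v[t]|^2\mid\Omega\,]\big).
\]
We write $\Gamma(S\to R)$ when $\mc P=\{S,V\setminus S\}$ and $R\subset V\setminus S$.

The role of $\Gamma$ is as follows. Let $\hat y_v[t]\triangleq s_v[t]+z_v[t]$, and let $F,F'$ be any variables determined by $\Omega$, the messages, and the noise before time $t$. Since the Gaussian law maximizes differential entropy,
\begin{equation}\label{eq:maxent}
I(F';\hat y_R[t]\mid F,\Omega)\leq h(\hat y_R[t]\mid\Omega)-h(z_R[t])
\leq\sum_{v\in R}\E\ln\big(1+\E[\,|s_v[t]|^2\mid\Omega\,]\big).
\end{equation}

\begin{lemma}\label{lem:power}
Uniformly over $\mc P$, $S$, $R$, and the code:
\begin{enumerate}
\item[(a)] In a typical slot, $\sum_{v\in R\setminus R_0}|s_v|^2\lesssim\sum_{u\in S}\delta_u^{2-\alpha}|x_u|^2$.
\item[(b)] $\Gamma(\mc P,S,R)\lesssim|R|$, and the atypical slots contribute at most $1$ to $\Gamma(\mc P,S,R)$.
\item[(c)] $\Gamma(\mc P,S,R)\lesssim1+\sum_{u\in S}\delta_u^{2-\alpha}$.
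\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Let $\tilde H_k$ be $H_k$ with its diagonal blocks, as given by $\mc P$, set to zero. The block-diagonal part has norm at most $\|H_k\|$, so $\|\tilde H_k\|\leq2\|H_k\|$. Let $x^{(k)}$ equal $x_u$ for those $u\in S$ with $\delta_u<2^{k+1}$, and zero elsewhere. For $v\in R\setminus R_0$ we have $s_v=\sum_k(\tilde H_kx^{(k)})_v$. There are $O(\log n)$ values of $k$, so
\[
\sum_{v\in R\setminus R_0}|s_v|^2
\lesssim\sum_k2^{k(2-\alpha)}\|x^{(k)}\|^2
=\sum_{u\in S}|x_u|^2\sum_{k:\,2^{k+1}>\delta_u}2^{k(2-\alpha)}
\lesssim\sum_{u\in S}\delta_u^{2-\alpha}|x_u|^2.
\]

(b) By (P1) and the power constraint, the time average of $\E|s_v[t]|^2$ is at most $n^{\alpha+2}$. By Jensen's inequality, each receiver contributes $O(\log n)$. A uniformly chosen slot is atypical with probability $p\leq n^{-3}$. Applying Jensen's inequality conditionally on this event bounds the atypical contribution by $np\ln(1+n^{\alpha+2}/p)\leq1$.

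(c) Each node of $R_0$ is within distance one of some $u\in S$ with $\delta_u=1$. Hence $|R_0|\lesssim\sum_{u\in S}\delta_u^{2-\alpha}$ by (P2). Use (b) for $R_0$ and for the atypical slots. For the remaining terms use $\ln(1+a)\leq a$, part (a), and the power constraint.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:cut}]
Let $\lambda$ be achievable. Fix $\tilde S\subset V_G$ such that $S\triangleq\tilde S\cap V$ and $R\triangleq V\setminus S$ are nonempty. Let $M$ consist of the messages with $U\subset S$ and $w\in R$, and let $M'$ consist of all other messages. By induction on time, $(\Omega,M',\hat y_R)$ determines all inputs and outputs of the nodes in $R$. Fano's inequality, the chain rule, and \eqref{eq:maxent} give the cut-set bound
\begin{equation}\label{eq:cutset}
T\sum_{U\subset S}\sum_{w\in R}\lambda_{U,w}\leq I(M;\hat y_R\mid M',\Omega)+o(T)\leq T\,\Gamma(S\to R)+o(T).
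\end{equation}

Call an edge $e\in E(\tilde S)$ \emph{small} if $d_e\leq\sigma$, and \emph{large} otherwise. Leaf edges are small. Let $R'$ be the set of nodes of $R$ that lie below no small edge. By Lemma~\ref{lem:power}(b),
\[
\Gamma(S\to R\setminus R')\lesssim\sum_{e\text{ small}}|V[e]|\lesssim\sum_{e\text{ small}}d_e^2.
\]

If $R'\neq\emptyset$, apply Lemma~\ref{lem:power}(c) to the receivers $R'$. Let $u\in S$, and let $v$ be its nearest node in $R'$. The path from $u$ to $v$ in $G$ contains an edge $e\in E(\tilde S)$, and exactly one of $u,v$ belongs to $V[e]$. There are two cases.
\begin{itemize}
\item If $e$ is small, then $v\notin V[e]$ by the definition of $R'$, so $u\in V[e]$. Such nodes $u$ have total weight $\sum\delta_u^{2-\alpha}\leq|V[e]|\lesssim d_e^2$.
\item If $e$ is large, the segment from $u$ to $v$ meets $\partial Q_e$, so $\delta_u\geq\partial_{Q_e}(u)$. By Lemma~\ref{lem:geo}, such nodes have total weight $\lesssim d_e^\gamma+\sigma^2$.
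\end{itemize}
For a small edge, $d_e^2\leq\sigma^{2-\gamma}c_e$. For a large edge, $d_e^\gamma+\sigma^2\leq2\sigma^{2-\gamma}c_e$. The additive $1$ in Lemma~\ref{lem:power}(c) is absorbed because $E(\tilde S)\neq\emptyset$ and $c_e\geq1$. Thus
\[
\Gamma(S\to R)\lesssim\sigma^{2-\gamma}\sum_{e\in E(\tilde S)}c_e.
\]
Substituting this into \eqref{eq:cutset} and minimizing over $\tilde S$ proves the lemma.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:tight} (Tightness)}
\label{sec:ptight}

We use conjugate beamforming, in a form that also serves for Theorem~\ref{thm:index}.

\begin{lemma}\label{lem:beam}
Let $W\subset V[A^-]$ and sets $U_w\subset V[A^+]$, $w\in W$, be chosen as functions of the placement. Suppose that $|U_w|\geq N$ for all $w$, that each node lies in at most $q$ of the sets $U_w$, and that $N^2/q\geq2^{-13}n^{\alpha/2}$. Then, with high probability, every $w\in W$ can simultaneously be sent a message known to all nodes of $U_w$, at a constant rate $\kappa=\kappa(\alpha)>0$. The messages for different nodes $w$ may coincide.
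\end{lemma}
\begin{IEEEproof}
Use an independent Gaussian codebook of unit power for each $w$, and let $\zeta_w$ be the current code symbol. Node $u$ sends
\[
x_u=q^{-1/2}\sum_{w:\,u\in U_w}e^{-\sqrt{-1}\,\theta_{u,w}}\zeta_w,
\]
which has power at most one. Node $w$ receives $a_w\zeta_w+\sum_{w'\neq w}b_{w,w'}\zeta_{w'}+z_w$, where
\[
a_w=q^{-1/2}\sum_{u\in U_w}r_{u,w}^{-\alpha/2},\qquad
b_{w,w'}=q^{-1/2}\sum_{u\in U_{w'}}r_{u,w}^{-\alpha/2}e^{\sqrt{-1}(\theta_{u,w}-\theta_{u,w'})}.
\]
All distances between $A^-$ and $A^+$ lie in $[\sqrt n/2,2\sqrt n]$. Hence $a_w^2\geq2^{-13-\alpha}$. The summands of $b_{w,w'}$ are independent and centered, so
\[
\sum_{w'\neq w}\E|b_{w,w'}|^2\leq\sum_{u\in V[A^+]}r_{u,w}^{-\alpha}=O(n^{1-\alpha/2}).
\]
Each receiver treats interference as noise. Under fast fading, Jensen's inequality gives a rate of at least $\ln(1+a_w^2/2)$ for large $n$. Under slow fading, Hoeffding's inequality and a union bound give $|b_{w,w'}|^2\lesssim\E|b_{w,w'}|^2$ for all pairs with high probability. The interference power is then $o(1)$, and the same rate is achieved.
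\end{IEEEproof}

Let $d\in[\sigma,2\sigma)$ be the side of the subsquare in Example~\ref{ex:star}. Since $2<\alpha<4$, its level lies between $2$ and $L(n)$ for large $n$. Apply Lemma~\ref{lem:beam} with $W=W^\star$ and $U_w=U^\star$. By (P3) we may take $N=n/32$ and $q=8\sigma^2=8n^{2-\alpha/2}$, so that $N^2/q=2^{-13}n^{\alpha/2}$. Therefore $\rho(\lambda^\star)\geq\kappa$.

In $G$, all of this traffic uses the edge above the subsquare. Hence $\phi(\lambda^\star)\leq d^\gamma/|W^\star|\leq2\sigma^{\gamma-2}=2n^{-g(\alpha)}$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:sep} (Separation)}
\label{sec:psep}

\begin{lemma}\label{lem:inflow}
Let $2<\alpha<4$. With high probability, the following holds for every subsquare of side $d$ and level between $1$ and $L(n)$, with node set $W$. Suppose that the messages are independent and that each is initially known at exactly one node. Then the total rate of the messages that originate outside $W$ and are reliably decoded by some node of $W$ is $\lesssim d^\gamma+\sigma d^{\gamma/2}$.
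\end{lemma}

Apply the lemma to the lower layer of a separation-based scheme, with $W=W^\star$ and $d\in[\sigma,2\sigma)$. The noiseless links that enter $W^\star$ have total rate $\lesssim\sigma^{1+\gamma/2}$. No node of $W^\star$ stores a requested message, so the cut-set bound for the upper layer gives
\[
|W^\star|\,\rsep(\lambda^\star)\lesssim\sigma^{1+\gamma/2}.
\]
Since $|W^\star|\geq\sigma^2/2$, we obtain $\rsep(\lambda^\star)\lesssim\sigma^{\gamma/2-1}=n^{-g(\alpha)/2}$. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:inflow}}

We write the information entering $W$ as a correlation between the incoming signal and a Gaussian vector computed in $W$. A distant subsquare can contribute to this correlation only as far as it shares information with $W$. We then show that the subsquares share little information on average.

The first step combines two classical results from filtering theory.

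\begin{lemma}\label{lem:innov}
Let $s$ be a complex random vector with $\E\|s\|^2<\infty$, and let $F$ be a random variable. Let $z\sim\mc{CN}(0,I)$ be independent of $(s,F)$, and put $y=s+z$. There is a vector $\xi\sim\mc{CN}(0,I)$, independent of $F$, such that
\[
I(s;y\mid F)=\E\operatorname{Re}\langle s,\xi\rangle.
\]
It is a function of $(F,y)$ and of auxiliary randomness independent of everything else.
\end{lemma}
\begin{IEEEproof}
Let $b(\tau)$, $0\leq\tau\leq1$, be an independent standard complex Brownian bridge. Put $y(\tau)\triangleq\tau y+b(\tau)$. Then $y(\tau)=\tau s+B(\tau)$, where $B(\tau)=\tau z+b(\tau)$ is a Brownian motion independent of $(s,F)$.

Let $\hat s(\tau)$ be the conditional mean of $s$ given $F$ and the path $y(\cdot)$ up to time $\tau$. By the innovations theorem \cite[Ch.~7]{ls}, the process $y(\tau)-\int_0^\tau\hat s(\tau')\,d\tau'$ is a Brownian motion conditionally on $F$. Let $\xi$ be its value at time one, so that $\xi=z+\int_0^1(s-\hat s(\tau))\,d\tau$. By orthogonality,
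\[
\E\operatorname{Re}\langle s,\xi\rangle=\int_0^1\E\|s-\hat s(\tau)\|^2\,d\tau.
\]
Duncan's theorem \cite{duncan}, in the complex normalization, states that the right-hand side equals $I(s;y(\cdot)\mid F)$. This equals $I(s;y\mid F)$, because the path is equivalent to the pair $(y,b)$.
\end{IEEEproof}

We also use the following standard inequality, which underlies the bias bounds of \cite{rz}. For $\xi\sim\mc{CN}(0,I)$ and any $F$,
\begin{equation}\label{eq:mean}
\E\big\|\E[\xi\mid F]\big\|^2\leq I(\xi;F).
\end{equation}
It holds because a law with mean $a$ has relative entropy at least $\|a\|^2$ with respect to $\mc{CN}(0,I)$.

\begin{IEEEproof}[Proof of Lemma \ref{lem:inflow}]
Let $\mc Q$ be the partition into subsquares of side $d$. In this proof we identify a subsquare with its set of nodes. For $S\subset V$, let $F_S^t$ consist of the messages originating in $S$ and the outputs of $S$ up to time $t$. Write $F_S\triangleq F_S^T$ and
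\[
J_Q\triangleq\frac1T I(F_Q;F_{Q^c}\mid\Omega),\qquad Q\in\mc Q.
\]

\emph{Step 1: The subsquares share little information.}
We first show that
\begin{equation}\label{eq:twoway}
J_Q\leq\Gamma(Q^c\to Q)+\Gamma(Q\to Q^c),
\end{equation}
a form of the conservation law for directed information \cite{mm}. Condition on $\Omega$, and write $F=F_Q^{t-1}$ and $F'=F_{Q^c}^{t-1}$. Let $Y$ and $Y'$ be the outputs of $Q$ and $Q^c$ at time $t$, with the known contribution of the same side subtracted. By the chain rule,
\[
I(F,Y;F',Y')=I(F;F')+I(F';Y\mid F)+I(F;Y'\mid F')+I(Y;Y'\mid F,F').
\]
The last term is zero because the noises are independent. The two middle terms are bounded by \eqref{eq:maxent}. At time zero the two sides are independent, since each message is known at only one node. Summing over $t$ gives \eqref{eq:twoway}.

By Lemmas~\ref{lem:power}(c) and~\ref{lem:geo}, $\Gamma(Q\to Q^c)\lesssim d^\gamma$. We bound the terms in the other direction jointly. Let $B$ be a square of side $O(r)$, with $d\leq r\leq\sqrt{2n}$, that is a union of cells of the grid of side $d$. Then
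\[
\sum_{Q\subset B}\Gamma(Q^c\to Q)=\Gamma(\mc Q,V,V[B]).
\]
In Lemma~\ref{lem:power}(c) we have $\delta_u\geq\partial_Q(u)$ for $u\in Q\subset B$, and $\delta_u\geq\partial_B(u)$ for $u\notin B$. By Lemma~\ref{lem:geo} and $r^\gamma\leq(r/d)^2d^\gamma$,
\begin{equation}\label{eq:sumJ}
\sum_{Q\subset B}J_Q\lesssim(r/d)^2d^\gamma+\sigma^2.
\end{equation}

\emph{Step 2: Rate as a correlation.}
Let $W_0$ be the set of nodes of $W$ within distance one of its boundary, and let $W_1\triangleq W\setminus W_0$. By (P2), $|W_0|\lesssim d$. Let $s_Q[t]$ be the noiseless signal received at $W_1$ from $Q$. Put $s[t]\triangleq\sum_{Q\neq W}s_Q[t]$, and let $z[t]$ be the noise at $W_1$.

Let $\mu$ be the total rate in the statement. Fano's inequality and the chain rule, with the outputs of $W_0$ bounded as in \eqref{eq:maxent}, give
\[
T\mu\leq T\,\Gamma(W^c\to W_0)+\sum_{t=1}^TI\big(s[t];s[t]+z[t]\mid F_W^{t-1},\Omega\big)+o(T).
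\]
By Lemma~\ref{lem:power}(b), the first term is $\lesssim Td$, and the atypical slots contribute at most $T$ to the sum.

Now fix $\Omega=\omega$, which fixes the set of typical slots. In each typical slot apply Lemma~\ref{lem:innov} with $F=F_W^{t-1}$ and fresh auxiliary randomness, to obtain $\xi[t]$. The earlier vectors $\xi[t']$ are functions of $F_W^{t-1}$ and the earlier auxiliary randomness, and $\xi[t]$ is independent of this pair. Hence the vector $\xi$ obtained by stacking the $\xi[t]$ is standard Gaussian.

Stack the $s_Q[t]$ over the typical slots into a vector $s_Q$, which is a function of $F_Q$. Conditionally on $\omega$, the typical slots contribute
\[
\sum_{Q\neq W}\E\operatorname{Re}\big\langle s_Q,\E[\xi\mid F_Q]\big\rangle
\leq\sum_{Q\neq W}\sqrt{\E\|s_Q\|^2\,I(\xi;F_Q)},
\]
by the Cauchy--Schwarz inequality and \eqref{eq:mean}. The vector $\xi$ is a function of $F_W$ and independent randomness, and $W\subset Q^c$. So $I(\xi;F_Q)\leq I(F_{Q^c};F_Q)$. Averaging over $\omega$ and using Cauchy--Schwarz again,
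\begin{equation}\label{eq:corr}
\mu\lesssim d+\sum_{Q\neq W}\sqrt{P_QJ_Q}+o(1),\qquad P_Q\triangleq\frac1T\E\|s_Q\|^2.
\end{equation}

\emph{Step 3: Summation over distances.}
At most eight subsquares $Q$ touch $W$. For each of them, Lemma~\ref{lem:power}(a) with $S=Q$ and $R=W_1$, together with Lemma~\ref{lem:geo}, gives $P_Q\lesssim d^\gamma$. By \eqref{eq:sumJ}, $J_Q\lesssim d^\gamma+\sigma^2$. These subsquares therefore contribute $\lesssim d^\gamma+\sigma d^{\gamma/2}$ to \eqref{eq:corr}.

Group the other subsquares by their distance from $W$, into the ranges $[r,2r)$ with $r=d,2d,4d,\dots$ and $r\leq\sqrt{2n}$. Each group has $O((r/d)^2)$ members and lies in a square of side $O(r)$. By Lemma~\ref{lem:norm}(b), each member has $P_Q\lesssim d^4r^{-\alpha}$. By Cauchy--Schwarz and \eqref{eq:sumJ}, the group contributes
\[
\lesssim\big(d^2r^{2-\alpha}\big)^{1/2}\big(r^2d^{\gamma-2}+\sigma^2\big)^{1/2}
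\leq r^{2-\alpha/2}d^{\gamma/2}+\sigma d\,r^{1-\alpha/2}.
\]
We have $r^{2-\alpha/2}\lesssim\sigma$. Also $d\,r^{1-\alpha/2}\leq d^{2-\alpha/2}\leq d^{\gamma/2}$, because $r\geq d$ and $\gamma\geq4-\alpha$. Each of the $O(\log n)$ groups thus contributes $\lesssim\sigma d^{\gamma/2}$. Letting $T\to\infty$ completes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:index} (Index Coding)}
\label{sec:pindex}

We build receivers that are easy to reach by beamforming but can send little to one another.

Choose the dyadic side $d\in[\sigma^{1/3},2\sigma^{1/3})$ and the power of four $m$ with $d^2/8<m\leq d^2/2$. Put $K_0\triangleq\lfloor n^{g(\alpha)/3}\rfloor=\lfloor\sigma^{(2-\gamma)/3}\rfloor$. Then
\begin{equation}\label{eq:par}
K_0d^\gamma\leq d^2\leq8m,\qquad m^2K_0\leq4\sigma^{5/3}\leq4\sigma^2.
\end{equation}
Choose distinct subsquares $Q_1,\dots,Q_{K_0}$ of side $d$ in $A^-$. By (P3), we can choose distinct nodes $w_{i,1},\dots,w_{i,m}$ in each $Q_i$. Split $A^+$ into $m$ equal subsquares $B_1,\dots,B_m$, and choose a \emph{server} $a_j$ in each $B_j$.

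Given $D$ with $K\leq K_0$ messages, define $\lambda^D$ as follows. For $k\leq K$ and $j\leq m$, node $w_{k,j}$ requests at unit rate a message $M_{k,j}$ stored at
\[
U_{k,j}\triangleq\{a_j\}\cup\{w_{i,j}:k\in N(i)\}.
\]
This gives $m$ parallel copies of $D$.

\emph{Achievability.}
Each server applies an index code to its own copy of $D$. It suffices to deliver the resulting stream from $a_j$ to all nodes $w_{i,j}$ at rate $\gtrsim1$, for all $j$ simultaneously. We do so in two time-shared phases.

In the first phase, the stream of $a_j$ is flooded to all of $V[B_j]$. Divide $A^+$ into dyadic cells whose area $c^2$ lies in $[100\ln n,400\ln n)$. Each cell is nonempty by (P3). Choose one relay in each cell, taking $a_j$ in its own cell. Let the $16$ classes of cells with equal coordinates modulo $4$ take turns, with the active relays sending at unit power.

A node in the same cell as an active relay, or in an adjacent cell, receives signal power at least $(3c)^{-\alpha}\gtrsim1$. Its interference is at most $\sum_{p\in\mathbb Z^2\setminus\{0\}}(2c\|p\|_\infty)^{-\alpha}=O(1)$. Forwarding along a spanning tree of the cells of each $B_j$ therefore floods all streams at rate $\gtrsim1$.

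In the second phase, apply Lemma~\ref{lem:beam} to the nodes $w_{i,j}$, $i\leq K_0$, with the sets $V[B_j]$, $N=n/(32m)$, and $q=K_0$. By \eqref{eq:par}, $N^2/q\geq2^{-12}n^2/\sigma^2=2^{-12}n^{\alpha/2}$, as required. These choices do not depend on $D$. Hence, with high probability, $\rho(\lambda^D)\gtrsim1/\beta(D)$ for every $D$.

\emph{Converse.}
Suppose that $\rho\lambda^D$ is achievable with $\rho>0$. Let the parts of $\mc P$ be the sets $V[Q_i]$ for $i\leq K$, the individual servers, and the set $O$ of all remaining nodes. Take $S=V\setminus O$ and $R=V$. Let $Z\triangleq(\Omega,\hat y_V[1],\dots,\hat y_V[T])$, and let $M$ denote all messages. By \eqref{eq:maxent}, Lemmas~\ref{lem:power}(c) and~\ref{lem:geo}, and \eqref{eq:par},
\begin{equation}\label{eq:IZ}
I(M;Z)\leq T\,\Gamma(\mc P,S,V)\lesssim T(1+m+Kd^\gamma)\lesssim Tm.
\end{equation}

The nodes of $O$ store no messages. By induction on time, $Z$ determines all their inputs and outputs. Put $M_i\triangleq(M_{i,j})_{j\leq m}$. The nodes in $Q_i$ store only $(M_k)_{k\in N(i)}$. A second induction shows that $Z$ and $(M_k)_{k\in N(i)}$ determine all inputs and outputs in $Q_i$, and hence the estimate of $M_i$. Thus $Z$ serves as a broadcast for $D$ with error probability $\varepsilon\to0$.

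We turn it into a zero-error index code by a covering argument, as in \cite{alon}. Measure information in bits, and let $\tau=m\rho T/\ln2+o(T)$ be the length of each $M_i$. For each value $z$ of $Z$, let $\mc C_z\subset\mathbb F_2^{K\tau}$ be the set of message tuples on which all $K$ decoders are correct when given $z$. As in Fano's inequality,
\[
K\tau-I(M;Z)=H(M\mid Z)\leq1+\varepsilon K\tau+\max_z\log|\mc C_z|.
\]
Fix a maximizing $z$. With positive probability, $\lceil K\tau\,2^{K\tau}/|\mc C_z|\rceil$ random translates of $\mc C_z$ cover $\mathbb F_2^{K\tau}$. Fix such a cover. The server broadcasts the index of a translate that contains $M$. Each receiver removes the translation from its side information, decodes using $z$, and restores the translation. This code makes no errors, so
\[
\beta(D)\tau\leq I(M;Z)+\varepsilon K\tau+O(\log(K\tau)).
\]
Using \eqref{eq:IZ} and letting $T\to\infty$ gives $\beta(D)\rho\lesssim1$. \hfill\IEEEQED

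For Example~\ref{ex:uni}, take $K=1$. Then $U_{1,j}=\{a_j\}$ and $\beta(D)=1$, so the traffic is unicast and $\rho(\lambda^D)\gtrsim1$. The edge above $Q_1$ gives $\phi(\lambda^D)\leq d^\gamma/m\leq8n^{-g(\alpha)/3}$.

\section{Conclusions}
\label{sec:conc}

The worst-case gap between the caching capacity region and tree routing is $n^{g(\alpha)\pm o(1)}$ for every $\alpha>2$. Tree routing and source-channel separation are both order-optimal exactly when $\alpha\geq4$.

Two questions remain for $\alpha<4$. The bounds \eqref{eq:seploss} on the loss of the best separation-based scheme differ by a factor of two in the exponent. We have also not given a scaling description of $\Lambda(n)$ itself in this range. By Theorem~\ref{thm:index}, such a description would have to determine the broadcast rate of every index coding problem up to a subpolynomial factor.

\end{document}
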